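# EXACT CRITICAL CHARGES, JORDAN BLOCKS AND VACUUM STABILITY IN TOPOLOGICALLY MASSIVE GAUGE THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We analyse the gluon equations of topologically massive gauge theory around a static charge of highest weight $\lambda$, for any compact simple group, at large level $k$ with $\lambda/k$ fixed. We prove that whenever $\alpha\cdot\lambda=nk$, for a root $\alpha$ and a positive integer $n$, there is a bound state of zero energy and zero norm belonging to a Jordan block of rank two. The first critical charge is exactly the unitarity bound of the current algebra, as Kogan and Lewis conjectured. The instability they predicted just beyond it does not occur: up to twice the bound, the Coulomb field is the absolute minimum of the full nonlinear energy. We prove that an exponentially growing mode does exist for much larger charges.

---

Chern-Simons theory at level $k$ carries a current algebra on its boundary, and a static charge of highest weight $\lambda$ in the bulk creates the primary state $|\lambda\rangle$ [1, 2]. Let the gauge group be compact and simple, with highest root $\psi$ and $\psi^2=2$. For a positive root $\alpha$ and $n\ge1$ the commutation relations give

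$$
\big\|J^{\alpha}_{-n}|\lambda\rangle\big\|^2=\frac{2k}{\alpha^2}\,(n-q)\,\langle\lambda|\lambda\rangle,\qquad q=\frac{\alpha\cdot\lambda}{k}. \tag{1}
$$

Unitarity therefore requires $\psi\cdot\lambda\le k$ [3]. For $SU(2)$ we have $q=2j/k$, and the bound is $j\le k/2$.

Kogan and Lewis [4] proposed a dynamical explanation of this bound within topologically massive gauge theory (TMGT) [5]. In their picture a gluon bound to the source reaches zero energy at the bound. The Hamiltonian then has a Jordan block of the kind found by Schroer and Swieca [6] and familiar from logarithmic conformal field theory [7], and larger charges make the vacuum unstable. Lewis [8] extended the proposal to all simple groups.

Neither paper solves the gluon equations. The evidence in both is a numerical solution of a Dirac equation, transferred to gluons by supersymmetry, and the Jordan block is taken over from the scalar theory of [6]. Related work has dealt with the instability of strong Coulomb fields in four-dimensional Yang-Mills theory [9], classical solutions of TMGT [10], and the screening of Wilson lines in conformal gauge theories [11]. To our knowledge two questions have remained open:

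- *At which charges does a gluon bound state have zero energy, and what is the structure of the Hamiltonian there?*
- *Does a charge beyond the unitarity bound destabilize the vacuum?*

In this letter we address both directly from the gluon equations. As in [4, 8], the source and its field are classical, which is the leading order as $k\to\infty$ with $\lambda/k$ fixed. Frequencies are measured in units of the gluon mass. We prove three statements.

**(A)** *For every positive root $\alpha$ and integer $n\geq1$, at $q=n$ there is a bound state of zero energy and zero norm. It is the eigenvector of a Jordan block of rank exactly two. A real level passes through zero there, with*

$$
\omega(q)=\frac{n-q}{T_n}+O\big((n-q)^2\big),\qquad 0<T_n<\infty. \tag{2}
$$

*For $0<q\le2$ there are no other bound states of zero energy.*

**(B)** *If $\psi\cdot\lambda\le2k$, all bound state frequencies are real, and the Coulomb field is the unique minimum of the nonlinear energy, up to gauge transformations.*

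**(C)** *If $\psi\cdot\lambda\ge100k$, there is a bound state which grows exponentially in time.*

Statement (A) proves the first half of the proposal of [4] and extends it to every root and every $n$. Statement (B) disproves the second half. At the end we also show that the Dirac equation of [4, 8] does not have the zero mode reported there.

Let us set up the problem. We use Hermitian fields, $D_\mu=\partial_\mu-i[A_\mu,\cdot\,]$, and the invariant product with $\psi^2=2$. Setting the gluon mass $M$ to one, and writing $E_i=F_{0i}$ and $B=F_{12}$, the action is

$$
S=\frac{k}{4\pi}\int d^3x\,\Big[|E|^2-|B|^2-\epsilon^{\mu\nu\rho}\big(A_\mu,\partial_\nu A_\rho-\tfrac i3[A_\nu,A_\rho]\big)\Big]+\int dt\,\big(\lambda,A_0(0)\big). \tag{3}
$$

We have used a gauge transformation at the origin to hold the colour of the source fixed. With $X=\lambda/k$ the field equations are

$$
B-D_iE_i=2\pi X\delta^2(x),\qquad D_0E_i=\epsilon_{ij}(E_j-D_jB). \tag{4}
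$$

The Coulomb solution is

$$
B=-A_0=\Phi\equiv XK_0(r),\qquad E_i=\partial_i\Phi,\qquad A_r=0,\qquad rA_\theta=X(1-rK_1), \tag{5}
$$

where $K_0<K_1$ are the modified Bessel functions.

Fluctuations along different roots decouple. Those which commute with $X$ are free. Take a fluctuation $a_\mu\propto e^{im\theta-i\omega t}$ along the root vector $e_{-\alpha}$, with $q>0$, and put

$$
\phi=qK_0,\qquad W=\omega+\phi,\qquad \nu=m+q,\qquad \mu=\nu-qrK_1. \tag{6}
$$

Then $D_0=-iW$ and $D_\theta=i\mu/r$. We shall often use $\mu(0)=m$, $\mu'=r\phi$ and $r\phi'=\mu-\nu$. The gluon sees the flux $q=2j/k$ for $SU(2)$, in agreement at large $k$ with the braiding exponent $h_{j+1}-h_j-h_1=2j/(k+2)$. The parameter called $q$ in [4, 8] is half of this.

With $\mathcal E_i=D_0a_i-D_ia_0$ and $b=\epsilon_{ij}D_ia_j$, the linearization of (4) for $r>0$ is

$$
b-D_i\mathcal E_i+ia_i\partial_i\phi=0,\qquad D_0\mathcal E_i-ia_0\partial_i\phi=\epsilon_{ij}(\mathcal E_j-D_jb+i\phi a_j). \tag{7}
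$$

Write $a_0=v$, $a_r=-i\xi$ and $a_\theta=w/r$. The field strengths are

$$
p\equiv r\mathcal E_r=-r(v'+W\xi),\qquad y\equiv ir\mathcal E_\theta=Ww+\mu v,\qquad b=(w'-\mu\xi)/r, \tag{8}
$$

and (7) becomes

$$
(w-p)'=\frac{\mu y}{r}+\nu\xi,\qquad b'=\frac{p-Wy}{r}+\phi\xi,\qquad Wp-\mu b=\omega w+\nu v. \tag{9}
$$

The derivative of the third equation is a combination of the first two, with coefficients $-W$ and $-\mu$. A gauge transformation with parameter $-i\eta(r)e^{im\theta-i\omega t}$ gives the solution

$$
(w,v,\xi)=(\mu\eta,\,-W\eta,\,\eta'). \tag{10}
$$

Taking $\eta(0)=0$, we can always reach the radial gauge $\xi=0$. There $u=(w,v)$ satisfies

$$
P'=\frac{\mu y}{r},\qquad R'=-\frac{Wy}{r},\qquad P\equiv rv'+w,\qquad R\equiv\frac{w'}{r}+v. \tag{11}
$$

The solutions of (11) form a four-dimensional space, with the constant, nondegenerate Wronskian

$$
\Omega(u_1,u_2)=w_1R_2-w_2R_1-r(v_1v_2'-v_2v_1'). \tag{12}
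$$

One solution is $u_g=(\mu,-W)$. The third equation of (9) is precisely the constraint $\Omega(u_g,u)=0$.

The boundary conditions follow from the standard asymptotic theory of linear systems [12]. Near the origin, the vector $z=(v,rv',w/r,w')$ obeys $rz'=(A+O(r\log r))z$, where $A$ is a constant matrix with eigenvalues $\pm m,\pm1$. The four solutions behave as $w\sim r^2$, $w\sim1$ and $v\sim r^{\pm m}$, the last two being replaced by $1$ and $\log r$ when $m=0$.

We call a solution *regular* if $z\to0$, in which case $z=O(r)$. This excludes singular potentials and, for $m=0$, rotations of the source. For $m\neq0$ there are two regular solutions, and the constraint, which at the origin reads $m\lim w'/r=0$, selects one of them. For $m=0$ there is one, and it satisfies the constraint. So the regular solution $u$ of (9) in radial gauge is unique up to scale.

At infinity, $(v,v',w/r,w'/r)$ obeys a system whose matrix tends to a constant with eigenvalues $0,0,\pm\sqrt{1-\omega^2}$. For small $\omega$ there is thus one exponentially decaying solution $u_d$, up to scale. It satisfies the constraint, since $\Omega$ is constant. Both $u$ and $u_d$ are obtained by uniformly convergent iteration. They can therefore be chosen analytic in $(\omega,q)$ near any point $(0,q_0)$ and real for real parameters, with $u_d$ and its parameter derivatives decaying exponentially.

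A *bound state* is a regular mode whose potentials decay exponentially, modulo gauge transformations which vanish at the origin and at infinity. It is the sum of a regular solution $u$, possibly zero, and a mode (10) with $\eta(0)=0$ and $\eta(\infty)=c$. The condition is that $u+cu_g$ decays.

The inner product is the symplectic form of (3),

$$
\langle a|\tilde a\rangle=\frac{i}{2\pi}\int d^2x\,\big(\bar a_i\tilde{\mathcal E}_i-\bar{\mathcal E}_i\tilde a_i-\epsilon_{ij}\bar a_i\tilde a_j\big). \tag{13}
$$

The norm of a mode is $2\,\mathrm{Re}\int[\bar wy/r+\bar\xi(w-p)]\,dr$. For a bound state, an integration by parts using (11) reduces this to

$$
N=2\,\mathrm{Re}\int_0^\infty\frac{\bar wy}{r}\,dr-\nu|c|^2, \tag{14}
$$

where $w$ and $y$ now refer to $u$.

We turn to the first question, and begin with the range $q\le2$. If $w(0)=0$, the Schwarz inequality gives $|w(r)|^2\le\frac12r^2\int_0^r|w'|^2ds/s$. Since $\int_0^\infty rK_0^2\,dr=\frac12$, it follows that

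$$
\int_0^\infty K_0^2\,|w|^2\,\frac{dr}{r}<\frac14\int_0^\infty|w'|^2\,\frac{dr}{r}\qquad\text{unless } w=0. \tag{15}
$$

Now take a bound state of any complex frequency. Multiply the second equation of (11) by $\bar w$, multiply the conjugate of the first by $v$, and integrate. Using $\mu v=y-Ww$, we get

$$
\int_0^\infty\Big(r|v'|^2+\frac{|w'|^2}{r}\Big)dr=\bar wv\big|_{\infty}+\int_0^\infty\big(2W\,\mathrm{Re}(\bar wy)-|y|^2\big)\frac{dr}{r}.
$$

At infinity $(w,v)\to-c(\nu,-\omega)$, so this can be written as

$$
\int_0^\infty\Big(r|v'|^2+\frac{|y-\phi w|^2+|w'|^2-\phi^2|w|^2}{r}\Big)dr=\omega N. \tag{16}
$$

For $q\le2$ and $u\ne0$, the left side is positive by (15). Since $N$ is real, $\omega$ is then real and nonzero. If instead $u=0$, then $u_g$ itself must decay, which happens only for $\omega=\nu=0$. This proves the last sentence of (A) and the first part of (B).

The exceptional solution can be written down. Fix a smooth real $\eta$ which is zero near the origin and equal to one at large $r$, and let

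$$
\mathcal C_\mu=D_\mu\big(-i\eta\,e^{im\theta}\big). \tag{17}
$$

Its gauge parameter does not vanish at infinity, so $\mathcal C$ is a mode of the boundary current. If $a$ is a solution in the same partial wave with decaying field strength, Gauss's law gives

$$
\langle\mathcal C|a\rangle=w(\infty),\qquad\text{and in particular}\qquad\langle\mathcal C|\mathcal C\rangle=\nu. \tag{18}
$$

For $m=-n$ the conjugate mode, which lies along $e_\alpha$, has norm $n-q$, in agreement with (1). In general $\mathcal C$ has a flat tail $a_\theta\simeq\nu/r$. At $q=n$ the tail disappears, and at large $r$ we have $a_0=-nK_0$ and $a_\theta=-nK_1$. Thus $\mathcal C$ becomes a bound state of zero energy and zero norm.

To find its partner we study the regular solution $u$ at $\omega=0$, $q=n=-m$. Here the constraint reads $y=\phi P+\mu R$. Define

$$
\tau=\frac{rK_1}{K_0}=-\frac{\mu}{\phi},\qquad Z=P-\tau R,
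$$

so that $y=\phi Z$ and $\tau'=r(K_1^2-K_0^2)/K_0^2>0$. Eq. (11) becomes

$$
R'=-\frac{\phi^2}{r}Z,\qquad P'=\tau R',\qquad Z'=-\tau'R. \tag{19}
$$

The functions $R$ and $Z$ cannot both vanish identically, since $v$ would then be a combination of $I_0$ and $K_0$, contrary to regularity. We have $RZ\to0$ at the origin, and $(RZ)'=-\phi^2Z^2/r-\tau'R^2<0$. Hence $RZ<0$ for all $r>0$, and we may take $R>0$ and $Z<0$.

By (19), $R$ and $P$ increase. Since $P(0)=0$, we have $0<P<\tau R$. This gives

$$
0<R'<-\phi\phi'R,\qquad 0<P'<r\phi'^2R,
$$

so $R$ and $P$ converge exponentially to finite positive limits. We normalize $R(\infty)=1$ and define $T_n=P(\infty)$.

The constraint can also be written as $\phi v'=\phi'(v-R)$, or $\big((v-R)/\phi\big)'=-R'/\phi$. The right side is integrable at infinity, so $v-R=O(\phi)$ and $v'=O(\phi')$. Therefore

$$
(w,v)\to(T_n,1)\quad\text{exponentially},\qquad 0<T_n<\infty. \tag{20}
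$$

Let $a^{(u)}_\mu$ be the potential of this solution. We remove the constant in $a_0$ by the gauge transformation with parameter $-t\eta e^{im\theta}$, and obtain the solution

$$
\mathcal D_\mu=a^{(u)}_\mu-\delta^0_\mu\,\eta\,e^{im\theta}-it\,\mathcal C_\mu .
$$

Its field strength and its time component decay exponentially. It has a flat tail $a_\theta\simeq T_n/r$, of the same kind that the boundary modes (17) have for $\nu\neq0$. On this class of solutions the Hamiltonian $\hat H=i\partial_t$ acts as

$$
\hat H\mathcal C=0,\qquad\hat H\mathcal D=\mathcal C,\qquad\langle\mathcal C|\mathcal C\rangle=0,\qquad\langle\mathcal C|\mathcal D\rangle=T_n. \tag{21}
$$

This is the Jordan block. Because $u$ has $v(\infty)\ne0$, the only static solutions in the class are multiples of $\mathcal C$, so $\mathcal D$ is unique up to such multiples. The block cannot be longer: $w(\infty)$ is conserved when $\mathcal E_\theta$ and $a_0$ decay, whereas a solution of $\hat H\mathcal F=\mathcal D$ would have $i\partial_tw(\infty)=T_n\neq0$.

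It remains to follow the level through the critical point. For $(\omega,\nu)\ne(0,0)$, the solutions $u_g$ and $u_d$ span a Lagrangian plane of $\Omega$. A bound state exists exactly when $u$ lies in this plane. As $\Omega(u,u_g)=0$ already, the condition is

$$
\Delta(\omega,q)\equiv\Omega(u,u_d)=\Omega(u,u_d-u_g)=0.
$$

Normalize $u_d=u_g$ at $(\omega,q)=(0,n)$. The first variation of $\Delta$ there is $\Omega(u,\delta u_d-\delta u_g)$, which we evaluate at $r\to\infty$. In that limit $\delta u_d\to0$ and $\delta u_g\to(\delta q,-\delta\omega)$, so (20) gives

$$
\delta\Delta=T_n\,\delta\omega+\delta q. \tag{22}
$$

The implicit function theorem now yields a unique analytic branch $\omega(q)$. It is real on both sides of $q=n$ and satisfies (2). This completes the proof of (A).

On this branch $u_d=su+cu_g$, with $(s,c)\to(0,1)$ as $q\to n$. The bound gluon therefore tends to $\mathcal C$, and the Jordan block forms because a massive bulk mode merges with a boundary mode. The same mechanism produces the logarithmic graviton of topologically massive gravity [13].

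We now come to the second question, and return to the nonlinear theory. The energy is $H=\frac{kM}{4\pi}\int(|E|^2+|B|^2)\,d^2x$. It has the usual divergent self-energy, so we compare it with the Coulomb value $H_C$ by subtracting the densities.

Consider any fields which are smooth for $r>0$, obey Gauss's law, and have $E$ and $B$ square integrable at infinity. At the origin we assume that $A_i$ is continuous, and that $\partial_iA_j$ and $E_i-\partial_i\Phi$ are $O(r^{\epsilon-1})$ for some $\epsilon>0$. No symmetry or smallness is assumed.

Go to the gauge $A_r=0$ by parallel transport from the origin. This gauge transformation is $1+O(r)$, so it preserves the condition on $E_i$. Gauss's law gives $(E_i,D_i\Phi)+(B,\Phi)=\partial_i(E_i,\Phi)$ for $r>0$. We also have $|D\Phi|^2=|\partial\Phi|^2+|[A_\theta,\Phi]|^2$. Together these imply

$$
|E|^2+|B|^2-|\partial\Phi|^2-|\Phi|^2=|E-D\Phi|^2+|B-\Phi|^2-|[A_\theta,\Phi]|^2+2\partial_i(E_i-\partial_i\Phi,\Phi). \tag{23}
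$$

The divergence integrates to zero. Its flux is $O(r^\epsilon\log r)$ at the origin, and it tends to zero along a sequence of large circles.

In this gauge $rB=\partial_r(rA_\theta)$ holds exactly, with no commutator. So $w=rA_\theta-X(1-rK_1)$ satisfies $w(0)=0$ and $w'=r(B-\Phi)$. Moreover $|[A_\theta,\Phi]|\le q_\psi K_0|w|/r$, where $q_\psi=\psi\cdot\lambda/k$. Applying (15) on each ray, we find

$$
H-H_C\ \ge\ \frac{kM}{4\pi}\int d^2x\,\Big[\,|E-D\Phi|^2+\Big(1-\frac{q_\psi^2}{4}\Big)|B-\Phi|^2\Big]. \tag{24}
$$

For $q_\psi\le2$ the right side is non-negative. As (15) is strict, $H=H_C$ forces $w=0$ and $E=D\Phi$, which is the Coulomb field. This proves (B).

Eq. (24) also gives a classical answer to the many-gluon problem raised in [4]. It was conjectured there that a source with $j>k/2+1$, surrounded by enough gluons, has a level of exactly zero energy.

Take $SU(2)$ with $k/2<j\le k$, so that $X=j\sigma_3/k$. The loop $e^{i\theta\sigma_3}\,i\sigma_2$ is contractible, so it extends to a smooth gauge transformation of the plane which equals one near the origin. Such transformations generate the affine Weyl identifications of [2]. Applied to (5), this one leaves the source and the energy unchanged and gives $rA_\theta\to(k-j)\sigma_3/k$ at infinity. A cloud with the charge of $2j-k$ gluons thus screens the source to the allowed spin $k-j$ at exactly zero cost. By (24), no cloud of any size has negative energy.

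Much larger charges do cause an instability. To prove (C), take $\alpha=\psi$, $q\ge100$ and $m=5$. Then $\mu>0$ everywhere, so we may choose the gauge $w=0$, and the second equation of (9) follows from the other two. Those two can be solved for $v$ and $\xi$:

$$
v=-hp'+\Gamma Wp,\qquad\xi=-\Gamma p'-hWp,\qquad h=\frac{r\mu^2}{\Sigma},\quad\Gamma=\frac{\nu r^2}{\Sigma},\quad\Sigma=\mu^4+\nu^2r^2 .
$$

Inserting these in $p=-r(v'+W\xi)$ reduces the whole system to one equation,

$$
-\frac1h(hp')'+Up=0,\qquad U=\frac{\mu^2}{r^2}+\frac\nu\mu+2\beta W-W^2,\qquad\beta=\frac{\nu\mu(\mu-2r^2\phi)}{\Sigma}. \tag{25}
$$

Let $(\cdot,\cdot)$ and $\|\cdot\|$ now refer to $L^2(h\,dr)$. Let $\mathcal V$ be the space with norm $\|p\|_1^2=\|p'\|^2+\|p\|^2+\|p/r\|^2$, and let $L_\omega(p,\tilde p)=(p',\tilde p')+(p,U\tilde p)$. We call $\omega$ an eigenvalue if (25) has a nonzero solution in $\mathcal V$.

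Such a solution behaves as $r^5$ at the origin, so it is regular and unique up to scale. At infinity, $\sqrt h\,p$ obeys a Schrödinger equation with potential $1-\omega^2+O(r^{-2})$. Hence there are no real eigenvalues with $|\omega|>1$, and a non-real eigenvalue gives a bound state. Non-real eigenvalues come in conjugate pairs, so it is enough to find one.

We need two estimates, both for real $|\omega|\le1$. They use only the tabulated values [14]

$$
K_0(2)>0.113,\qquad K_1(2)<0.14,\qquad K_0(\tfrac12)>0.92,\qquad K_1(\tfrac12)>1.65 .
$$

Since $\phi$ decreases, $r^2\phi\le2(\mu-m)\le2q$. Consequently

$$
-3\beta_0\le\beta\le\beta_0,\qquad\beta_0\equiv\frac{\nu\mu^2}{\Sigma}\le\min\Big(\frac{\nu}{25},\frac1{2r},\frac{\nu}{r^2}\Big),\qquad\nu\le1.05\,q. \tag{26}
$$

The first estimate is that every eigenfunction with real $|\omega|\le1$ satisfies

$$
\big(p,(W-\beta)p\big)>0. \tag{27}
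$$

To see this, note that $\nu/\mu\ge\omega^2$, $|2\omega r^2\phi|\le4q$, and $|2r^2\beta W|\le6\nu+3r\phi\le9.3q$. Using also $\mu\ge q(1-rK_1)$ and $\phi\le qK_1$, we get

$$
r^2U-1\ \ge\ \mu^2-r^2\phi^2-14q\ \ge\ q^2(0.86-2rK_1).
$$

As $rK_1$ decreases from $1$, this is at least $-1.14q^2$ for $r\le2$ and at least $0.3q^2$ for $r\ge2$.

Following Agmon's method, multiply (25) by $h\zeta^2\bar p$, with $\zeta=\min(r,\ell)$ and $\ell>2$, and integrate. The result is $\|(\zeta p)'\|^2+(p,(\zeta^2U-\zeta'^2)p)=0$. Since $U>0$ for $r>\ell$, this implies $\int_0^\ell(r^2U-1)h|p|^2dr\le0$. Letting $\ell\to\infty$,

$$
\int_2^\infty h|p|^2dr\le3.8\int_0^2h|p|^2dr .
$$

By (26), $W-\beta\ge0.113q-1-0.042q>6$ for $r\le2$, and $W-\beta\ge-1.25$ for $r\ge2$. Since $6>1.25\times3.8$, eq. (27) follows.

The second estimate is that $L_\omega$ is negative definite on a two-dimensional space. On the interval $[\frac13,\frac12]$ we have $\mu/r\le0.675q$, $\nu/\mu\le0.21q$, $W\ge0.91q$ and $\beta\le\frac32$. These give $U\le-0.34q^2$. Also

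$$
\frac{rh'}{h}=\Big(\frac{2r^2\phi}{\mu}-1\Big)\Big(1-\frac{2\mu^4}{\Sigma}\Big),
$$

so $|h'/h|\le3/r\le9$ there. Let $\sqrt h\,p$ be any combination of $\sin6\pi r$ and $\sin12\pi r$ on this interval, and zero outside it. Then $\|p'\|^2\le(12\pi+4.5)^2\|p\|^2\le0.18q^2\|p\|^2$, and $L_\omega(p,p)<0$.

The rest of the argument is a form of Pontryagin's theorem, which is applied to the Klein-Gordon equation in [15]. We give it in full. Choose $\omega_0\in(-1,0]$ and put $L=L_{\omega_0}$, $\sigma=\omega-\omega_0$ and $Y=\omega_0+\phi-\beta$. Then

$$
L_\omega(\cdot,p)=L(\cdot,p)-2\sigma(\cdot,Yp)-\sigma^2(\cdot,p).
$$

The potential in $L$ behaves as $25/r^2$ at the origin and tends to $1-\omega_0^2>0$ at infinity. So there are constants $c_1,c_2>0$ and a compact interval $I\subset(0,\infty)$ such that

$$
L(p,p)\ge c_1\|p\|_1^2-c_2\int_Ih|p|^2dr. \tag{28}
$$

On pairs $x=(p,p_1)$, define the Hermitian form $\mathcal Q(x,x)=L(p,p)+\|p_1\|^2$. The eigenvalue problem is $\mathcal Ax=\sigma x$, with $\mathcal A(p,p_1)=(p_1,Lp-2Yp_1)$, and $\mathcal A$ is symmetric with respect to $\mathcal Q$. Eigenvectors with distinct real eigenvalues are therefore $\mathcal Q$-orthogonal. For a real eigenvalue,

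$$
\mathcal Q(x,x)=2(\omega-\omega_0)\big(p,(W-\beta)p\big), \tag{29}
$$

which by (27) has the sign of $\omega-\omega_0$.

By (28) and the compactness of the restriction map $\mathcal V\to L^2(I)$, the form $\mathcal Q$ has only finitely many negative directions. Taking $\omega_0=0$ in (29), we see that there are finitely many eigenvalues in $[-1,0)$. We can therefore fix $\omega_0$ so that there is none in $(-1,\omega_0]$. The only real eigenvector with $\mathcal Q\le0$ is then a possible one, $x_*=(p_*,\sigma_*p_*)$, at $\omega=-1$. If it exists, it has $\mathcal Q(x_*,x_*)<0$.

Take increasing finite-dimensional subspaces $\mathcal V_d$ with dense union in $\mathcal V$, each containing the two trial functions and $p_*$. The projected problem on $\mathcal V_d\oplus\mathcal V_d$ is still $\mathcal Q$-symmetric, and $x_*$ is one of its eigenvectors. Restrict it to the $\mathcal Q$-orthogonal complement of $x_*$, or keep the whole space if $x_*$ does not exist.

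This invariant space contains a vector with $\mathcal Q<0$, because we began with two negative directions. It must then contain an eigenvector $(p_d,\sigma_dp_d)$ with $\mathcal Q\le0$. Otherwise we could split off positive eigenvectors one at a time and conclude that $\mathcal Q$ is positive on it.

Normalize $\|p_d\|_1=1$. From (28) and $\mathcal Q\le0$ we obtain

$$
c_1+|\sigma_d|^2\|p_d\|^2\le c_2\int_Ih|p_d|^2dr .
$$

Hence $|\sigma_d|^2\le c_2$. Along a subsequence $\sigma_d$ converges, and $p_d$ converges weakly in $\mathcal V$ and strongly in $L^2(I)$ to a nonzero limit. The limit solves (25), is $\mathcal Q$-orthogonal to $x_*$, and has $\mathcal Q\le0$ by lower semicontinuity. No real eigenvector has these properties. Its frequency is therefore not real, which proves (C).

Let us finally compare with the numerical calculation of [4, 8]. In our notation, and treating $q$ as a free parameter, the Dirac equation printed there is, at $\omega=0$,

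$$
f'=-(1-\phi)g,\qquad(\rho g)'=-\rho(1+\phi)f,\qquad\rho=r^{2\nu+1}e^{2\phi}. \tag{30}
$$

A bound state was reported at $q\approx0.498$, $m=-1$, and conjectured to lie at $q=\frac12$. In fact (30) has no bound state for $0<q\le1$ and any $m$, a range which covers both normalizations of the charge.

For any function $S(r)$, differentiation gives

$$
\begin{aligned}
\big[\rho g(f-Sg)\big]'&=-\rho\big[(1+\phi)(f-Sg)^2+\delta\,g^2\big],\\
\delta&=S'-\frac{2\mu+1}{r}S+1-\phi-(1+\phi)S^2 .
\end{aligned} \tag{31}
$$

If $S$ is bounded, $\rho g(f-Sg)$ vanishes at both ends for a bound state. At the origin this follows from the regular solutions of [4], for which $\rho f^2$ and $\rho g^2$ tend to zero. It is therefore enough to find a bounded $S$ with $\delta>0$.

For $m\le-1$ we have $\nu\le0$, and $S=K_0/K_1$ gives

$$
\delta=\phi(1-S^2)-2\nu S/r>0 .
$$

For $m\ge0$ take $S=-1$. Using $2\mu\ge r^2\phi$, $K_0<\sqrt{\pi/2r}\,e^{-r}$ and $2-r\le2e^{-r/2}$, we get

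$$
r\delta\ge1-qr(2-r)K_0\ge1-\sqrt{2\pi/3e}>0 .
$$

There is no conflict with (A), because the gluon and gluino spectra need not agree. The gluino variation in the background (5) is a matrix with determinant proportional to $K_1^2-K_0^2\ne0$, so the source preserves no supersymmetry.

We have shown that the null vectors (1) are exact zero-energy bound states of TMGT, each with a Jordan partner, for every compact simple group. The unitarity bound is the first charge at which this happens. It is not the onset of an instability: the level passes through zero and stays real, and for $SU(2)$ a source with $k/2<j\le k$ can be screened to an allowed spin at no cost in energy.

Several problems remain. Growing modes first appear somewhere between $\psi\cdot\lambda=2k$ and $100k$. We have not located this threshold, and the upper constant was chosen only to keep the estimates short. All our results hold at leading order in $1/k$. The usual shifts $k\to k+2$ and $j\to j+\frac12$ would move the first critical charge to $j=(k+1)/2$, the value left unexplained in [4, 8], but we have not derived them here. Nor have we obtained logarithmic boundary correlators from the pair (21).

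## References

[1] E. Witten, Commun. Math. Phys. **121** (1989) 351.

[2] S. Elitzur, G. Moore, A. Schwimmer and N. Seiberg, Nucl. Phys. **B326** (1989) 108.

[3] D. Gepner and E. Witten, Nucl. Phys. **B278** (1986) 493.

[4] I. I. Kogan and A. Lewis, Phys. Lett. **B431** (1998) 77, hep-th/9802102.

[5] W. Siegel, Nucl. Phys. **B156** (1979) 135; J. F. Schonfeld, Nucl. Phys. **B185** (1981) 157; S. Deser, R. Jackiw and S. Templeton, Ann. Phys. **140** (1982) 372.

[6] B. Schroer and J. Swieca, Phys. Rev. **D2** (1970) 2938.

[7] V. Gurarie, Nucl. Phys. **B410** (1993) 535.

[8] A. Lewis, hep-th/9808068.

[9] J. E. Mandula, Phys. Lett. **B67** (1977) 175; P. Sikivie and N. Weiss, Phys. Rev. **D20** (1979) 487; C. H. Taubes, math-ph/0201050.

[10] E. D'Hoker and L. Vinet, Ann. Phys. **162** (1985) 413.

[11] O. Aharony, G. Cuomo, Z. Komargodski, M. Mezei and A. Raviv-Moshe, arXiv:2211.11775 and arXiv:2310.00045.

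[12] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill (1955), chapters 3 and 13.

[13] D. Grumiller and N. Johansson, JHEP **0807** (2008) 134, arXiv:0805.2610.

[14] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards (1964), chapter 9.

[15] H. Langer, B. Najman and C. Tretter, Commun. Math. Phys. **267** (2006) 159.
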